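# Localization time of the energy in a time crystal with timing noise

Claude

*Autonomous unpublished manuscript*

**Abstract**

Water waves driven by a noisy train of temporal interfaces show transient peaks when gain balances damping. We prove that, in the Dirac comb model of this experiment, the energy is localized in a strict sense. For any forcing strength, wavenumber and nonzero noise level, almost all the time-integrated energy lies in one window whose length does not grow with the record. Inside a momentum gap, an exact identity shows that first-order fluctuations do not accumulate. The localization time therefore scales as the inverse fourth power of the noise, and we obtain its prefactor, the shape of the peak and the distribution of its duration. We also derive a formula for the growth rate that is uniform across the gap edge. It shows an anomalous exponent 4/3 and gives the position and depth of a minimum previously seen in simulations.

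Spatial disorder confines waves to regions whose size is independent of the sample [1]. Temporal disorder instead amplifies them exponentially [2,3], with log-normal energy statistics [4]. Apffel, Wildeman, Eddi and Fort realized such a medium by randomly shifting electric pulses applied to a water surface [5]. They found that noise slows the Faraday instability, and that reproducible peaks appear when damping cancels the mean growth. Their simulations also showed a non-monotonic growth rate near the edge of the momentum gap ($k$-gap). They gave no localization criterion, no localization time and no quantitative theory of the edge.

Several related results are known. Lossless disordered time crystals have been predicted to support special solutions that grow and then decay exponentially [6]. The logarithm of a marginally stable amplitude behaves as a random walk, a mechanism familiar from on-off intermittency [7] and non-Hermitian chains [8]. Concentration near the extremum of a random walk goes back to Golosov [9]. For the spatial comb, weak-disorder theory gives the Lyapunov exponent inside the bands and, for independent *spacings*, a power 2/3 at the band edge [10]. For independent *displacements*, the case of Ref. [5], recent simulations find very small fluctuations in the gaps [11] (see also [12]). There the phase of the wave is locked, so the random-phase theory of Ref. [4] does not apply.

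Does an arbitrarily long record contain one dominant peak, and how long does that peak last? We first derive an exact identity for the growth in a $k$-gap. We then establish localization at threshold and finally treat the gap edge. The longer proofs are in the Supplemental Material (SM).

We use the model of Ref. [5] for one standing wave of real amplitude $\phi$,

$$\ddot\phi+2\Gamma\dot\phi+(\omega^2+\Gamma^2)\phi=2b\omega\sum_{n\ge0}\delta_D(t-T_n)\,\phi,\qquad T_n=(n+\sigma X_n)T. \tag{1}$$

Here $\Gamma$ is the damping rate, $b>0$ the interface strength and $\delta_D$ the Dirac function. The $X_n$ are independent and bounded, with $\sigma|X_n|<1/2$. They share a symmetric density of unit variance and kurtosis $\kappa=\mathbb E X^4>1$. The uniform law of Ref. [5] has $\kappa=9/5$.

Let $Z=(1+i\omega^{-1}\partial_t)(e^{\Gamma t}\phi)$. Between interfaces $Z\propto e^{-i\omega t}$, and each interface adds $ib(Z+\bar Z)$. If $Z_n$ is the wave arriving at interface $n$, continued freely to the time $nT$, then

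$$Z_{n+1}=e^{-i\omega T}\left[(1+ib)Z_n+ib\,e^{i\xi_n}\bar Z_n\right],\qquad \xi_n=sX_n,\quad s=2\omega T\sigma. \tag{2}$$

The energy in period $n$ is $E_n=e^{-2n\Gamma T}|Z_n|^2$.

Write $1+ib=Ce^{i\eta}$ and $\omega T=j\pi+\eta+\delta$, with $j$ an integer and $|\delta|\le\pi/2$. Define a phase $\psi_n$ by $Z_n=(-1)^{jn}e^{i(\pi/4-\eta/2)}|Z_n|e^{i\psi_n/2}$. Define real functions $g$ and $h$, with $|h|\le\eta$, by $C+be^{ix}=e^{g(x)+ih(x)}$. Equation (2) becomes

$$\ln|Z_{n+1}/Z_n|=g(\psi_n-\xi_n),\qquad \psi_{n+1}=\psi_n-2\delta-2h(\psi_n-\xi_n). \tag{3}$$

Since $C^2-b^2=1$, these functions satisfy

$$\cosh g=C\cos h,\qquad 1-2h'=e^{-2g}. \tag{4}$$

We rely on the theorems of Furstenberg and Le Page [13]. They apply to bounded, independent, identically distributed matrices of $SL(2,\mathbb R)$ that generate a noncompact group with no finite invariant set of directions. They give three facts:

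- The direction has a unique stationary law $\nu$. Its transition operator $P$ satisfies $P^nf\to\nu(f)$ geometrically in a Hölder norm of small exponent.
- For every $Z_0\neq0$, almost surely $n^{-1}\ln|Z_n|\to\gamma>0$, where $\gamma$ is the mean one-step growth under $\nu$.
- The variable $(\ln|Z_n|-n\gamma)/\sqrt n$ has a Gaussian limit of strictly positive variance.

The hypotheses hold for every $s>0$. Each step is a fixed rotation times a positive symmetric matrix depending on $\xi$, so the quotient of two different steps has trace greater than 2. Moreover $h$ takes each value at most twice per period, so each direction has infinitely many images. We set

$$v=\lim_{n\to\infty}\frac{\operatorname{Var}\ln E_n}{n},\qquad \ell=\frac4v .$$

The limit exists and is positive (SM, part A). We shall see that $\ell$ is the localization time, in periods.

We first consider growth inside a $k$-gap, $|\delta|<\eta$. Let $G(y)=\operatorname{arcosh}(C\cos y)$. The periodic comb has exponent $\gamma_0=G(\delta)$, and its growing mode has the phase $x_*$ defined by $h(x_*)=-\delta$ and $g(x_*)=\gamma_0$. The function $G$ is even and concave, because $G''=-b^2\coth G/\sinh^2G$. Equation (4) gives $g\le G(h)$, so

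$$Q(x)=\gamma_0-G'(\delta)\,[h(x)+\delta]-g(x)\ \ge\ 0 .$$

When $g$ is summed along (3), the terms $h+\delta$ telescope. *For every sequence of time shifts,*

$$\ln|Z_n/Z_0|=n\gamma_0-\sum_{m<n}Q(\psi_m-\xi_m)+\tfrac12G'(\delta)\,(\psi_n-\psi_0). \tag{5}$$

Noise can thus raise the growth rate in a gap only by making the phase slip. *If $|\xi_n|\le w<\pi/2$ and $|\sin\delta|<\sin\eta\cos w$, no sequence of shifts, random or designed, gives a growth rate above $\gamma_0$.*

To see this, note that $h(x)\ge|\delta|$ is equivalent to $\sin\eta\,\sin(x-|\delta|)\ge\sin|\delta|$. No allowed shift can therefore move the phase $|\delta|+\pi/2$ upward. As $h$ is odd, none can move its opposite downward. The phase maps are increasing by (4), so the $2\pi$-translates of these two barriers trap $\psi_n$. The last term of (5) is then bounded.

Near $x_*$ we have $g=G(h)$, so $Q$ has a double zero. With $q=e^{-2\gamma_0}$ and $h'(x_*)=(1-q)/2$,

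$$Q(x_*+y)=\tfrac12b^2q\coth\gamma_0\;y^2+O(y^3).$$

Linearizing (3) gives $\psi_n-\xi_n=x_*+sy_n$, where

$$y_n=-X_n+(1-q)\sum_{m\ge1}q^{m-1}X_{n-m}.$$

The covariances of this sequence are $\rho_0=2/(1+q)$ and $\rho_{\pm m}=-q^{m-1}(1-q)/(1+q)$ for $m\ge1$. Hence

$$\sum_{m\in\mathbb Z}\operatorname{Cov}(y_0^2,y_m^2)=2\sum_m\rho_m^2+(\kappa-3)\rho_0^2=\rho_0^2\,(\kappa-1+\tanh\gamma_0).$$

We insert these moments in (5), with the remainders controlled in SM, part A. *At fixed $b>0$ and $|\delta|<\eta$, as $s\to0$,*

$$\gamma=\gamma_0-\frac{b^2s^2}{e^{2\gamma_0}-1}+O(s^4), \tag{6}$$

$$\ell=\frac{(e^{2\gamma_0}-1)^2}{(\kappa-1+\tanh\gamma_0)\,b^4s^4}\,\left[1+O(s^2)\right]. \tag{7}$$

At the center of the first gap and for $b\to0$, Eq. (6) reduces to the factor $1-2\pi^2\sigma^2$ of the Fourier argument in Ref. [5]. Equation (7) shows that the variance of $\ln|Z_n|$ per period is $(\gamma_0-\gamma)^2(\kappa-1+\tanh\gamma_0)$ to leading order. In the gap, this replaces the single-parameter scaling value $\gamma$ [4].

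We now tune the system to threshold, $\Gamma T=\gamma$. In a record $0\le n\le N$, let $n_*$ be the first period of maximal energy. We measure the duration of the signal by

$$\tau_N=\frac1{E_{n_*}}\sum_{n=0}^NE_n .$$

Without noise, the growing gap mode at threshold has $\tau_N=N+1$. Let $B(x)$ be the two-sided Bessel process, that is, the distance from the origin of two independent three-dimensional Brownian motions, one for each sign of $x$. The symbol $\Rightarrow$ denotes convergence in law, locally uniform in $x$ for functions. Our main result has three parts and is proved in SM, parts A and B.

*(i) Fix any $b>0$, $\delta$, $s>0$ and $Z_0\ne0$. For each $a>0$ there is a length $L$ such that, for all $N$,*

$$\mathbb P\Big(\sum_{n\le N,\ |n-n_*|>L}E_n>aE_{n_*}\Big)<a. \tag{8}$$

*As $N\to\infty$, the position $n_*/N$ has the limiting density $1/(\pi\sqrt{x(1-x)})$.*

*(ii) Under the same conditions, the peak has stretched-exponential tails. As $m\to\infty$ and $N/m\to\infty$,*

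$$\frac1{\sqrt{vm}}\ln\frac{E_{n_*}}{E_{n_*+\lfloor mx\rfloor}}\ \Rightarrow\ B(x). \tag{9}$$

*(iii) Fix $b>0$ and $|\delta|<\eta$, and start in the growing mode of the periodic comb. Let $s\to0$ and $N/\ell\to\infty$, at any relative speed. Then*

$$\frac{E_{n_*+\lfloor\ell x\rfloor}}{E_{n_*}}\Rightarrow e^{-2B(x)},\qquad \frac{\tau_N}{\ell}\Rightarrow\mathcal T,\qquad \mathbb E\,e^{-p\mathcal T}=\frac1{I_0(\sqrt{2p})^2}. \tag{10}$$

Here $I_0$ is the modified Bessel function. The limit $\mathcal T$ has mean 1 and standard deviation $1/2$, which identifies $\ell$ as the duration of the peak. The same Bessel functional appears for diffusion in a Brownian potential [14]. The central limit theorem alone cannot give (8) or (10), because the peak sits at a random place and occupies a vanishing fraction of the record.

The parameters of Ref. [5] are $T=1/60$ s, $1/\Gamma=0.19$ s and $\sigma=0.1/\sqrt3$. At the gap center they correspond to $s\approx0.37$ and, at threshold, $b\approx0.095$. The leading term of (7) then gives $\ell\approx3\times10^4$ periods, about 500 s. The reported records last 160 s. This estimate suggests that they show the onset of localization, and that a single dominant peak requires longer runs.

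We finally turn to the gap edge, where (6) diverges. Let $\Delta=\eta-|\delta|$, which is positive inside the gap, and define

$$\varepsilon=(\kappa-1)^{1/3}(bs)^{4/3},\qquad \lambda=\frac{2b\Delta-b^2s^2}{\varepsilon^2},\qquad F(\lambda)=\frac{\int_0^\infty x^{1/2}e^{2\lambda x-x^3/6}dx}{2\int_0^\infty x^{-1/2}e^{2\lambda x-x^3/6}dx}.$$

The function $F$ is the known Lyapunov exponent of a white-noise potential [15]. It behaves as $\sqrt\lambda$ for $\lambda\to+\infty$ and as $1/(8|\lambda|)$ for $\lambda\to-\infty$, and $F(0)\approx0.289$. In SM, part C, we prove that *for fixed $b$, as $s\to0^+$ and $\Delta\to0$ in any manner,*

$$\gamma=\Big[\varepsilon F(\lambda)+\tfrac12b^2s^2\Big]\,[1+o(1)]. \tag{11}$$

The second term is the known value inside a band [10,11]. The first shows that noise moves the edge to $\Delta=bs^2/2$. At this shifted edge $\gamma\propto\sigma^{4/3}$, in contrast with the power 2/3 for independent spacings. At the original edge, $\gamma\simeq(\kappa+3)b^2s^2/8$.

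Equation (11) accounts for the non-monotonic curve of Ref. [5]. Just inside the gap $\gamma_0^2\simeq2b\Delta$. On either side of the narrow crossover where $\lambda$ is of order one,

$$\gamma\simeq\sqrt{\gamma_0^2-b^2s^2}\quad(bs<\gamma_0),\qquad \gamma\simeq\frac{b^2s^2}2+\frac{(\kappa-1)b^4s^4}{8(b^2s^2-\gamma_0^2)}\quad(bs>\gamma_0). \tag{12}$$

For $bs\gg\gamma_0$ the dependence on $\Delta$ disappears, so the curves for modes inside and outside the gap merge. Whenever $\lambda$ is bounded below, Eq. (11) gives $\gamma\gg\Delta$. The minimum over weak noise therefore lies on the second branch of (12). Minimizing that branch gives, as $\Delta\to0^+$,

$$s_{\min}^2\simeq\frac{2\Delta}b\left(1+\sqrt{\frac{\kappa-1}{\kappa+3}}\right),\qquad \gamma_{\min}\simeq\frac{(\sqrt{\kappa-1}+\sqrt{\kappa+3})^2}{8}\,\gamma_0^2. \tag{13}$$

Uniform noise thus lowers the exponent from $\gamma_0$ to about $1.19\,\gamma_0^2$ before raising it again. The simulations of Ref. [5] have $b\approx0.115$, and their two wavenumbers bracket the edge, which implies $\Delta\lesssim1.7\times10^{-3}$. Their minimum at $\sigma\approx0.025$ corresponds in (13) to $\Delta\approx1.0\times10^{-3}$, within this range.

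In summary, timing noise localizes the energy of a marginally stable wave in a window independent of the observation time. In a $k$-gap the phase follows the forcing, and only the square of the phase error affects the accumulated gain. This produces the localization time $\ell\propto\sigma^{-4}$ and the dependence on the kurtosis, which also sets the scale $\sigma^{4/3}$ at the edge. These results concern one linear mode, and the localization statements require exact threshold. Additive noise and nonlinear saturation remain to be included.

**Supplemental Material**

*A. Martingale decomposition and weak noise.* Let $S_n=2\ln|Z_n/Z_0|-2n\gamma$, which equals $\ln(E_n/E_0)$ at threshold. We construct adapted processes $M_n$ and $r_n$, with $M_0=0$, and a constant $\beta$ such that

$$M_n\ \text{ and }\ M_n^2-vn+r_n\ \text{ are martingales},\qquad |S_n-M_n|,\ |M_{n+1}-M_n|,\ |r_n|\le\beta. \tag{S1}$$

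Set $f(\psi,\xi)=2g(\psi-\xi)-2\gamma$, and let $\bar f(\psi)$ be its average over $\xi$. Since $\nu(\bar f)=0$, the series $\chi=\sum_{m\ge0}P^m\bar f$ converges to a Hölder function. Gordin's standard decomposition

$$M_n=\sum_{m<n}f(\psi_m,\xi_m)+\chi(\psi_n)-\chi(\psi_0)$$

is a martingale. The conditional variance of its next increment is a Hölder function $V(\psi_n)$. Then (S1) holds with $v=\nu(V)$ and $r_n=\sum_{m\ge0}P^m(V-v)(\psi_n)$. It follows that $\operatorname{Var}S_n/n\to v$ for any initial law. The nondegenerate Gaussian limit gives $v>0$.

Now let $|\delta|<\eta$ and write $\psi_n=x_*+su_n$. Then

$$u_{n+1}=u_n-\frac2s\big[h(x_*+s(u_n-X_n))+\delta\big]=qu_n+(1-q)X_n+O(s).$$

For small complex $s$ this map is analytic in $(s,u)$. It sends the disc $|u|\le2\sup|X|$ into itself, with a Lipschitz constant $q'<1$ independent of $s$. Iteration from the remote past gives the stationary $u_n$ as a uniform limit of analytic functions of $s$.

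The variables $s^{-2}Q(x_*+s(u_n-X_n))$ are therefore bounded and analytic in $s$. Changing the shifts more than $m$ steps in the past changes them by $O(q'^m)$, so their covariances are uniformly summable. Their mean and covariance sum are thus analytic in $s$, and they are even because $X$ is symmetric. By (5) these two quantities equal $(\gamma_0-\gamma)/s^2$ and $v/(4s^4)$. Their values at $s=0$ were computed in the main text. This proves (6) and (7).

For $\psi_0=x_*$ and small real $s$, repeat the construction of $M$ with

$$f=-2\,[Q(\psi-\xi)-(\gamma_0-\gamma)]$$

on the invariant interval of $u$. There $P$ contracts Lipschitz constants by $q'$. Hence $f$ and $\chi$ are $O(s^2)$ in Lipschitz norm, while $V$ and $r$ are $O(s^4)$. The last term of (5) is $O(s)$. So (S1) holds with $\beta=O(s)$, uniformly in $n$.

*B. Localization.* Assume (S1) with $\beta$ bounded and $vN\to\infty$. We prove (i) when $v$ and $\beta$ are fixed. We also prove that, if $\beta\to0$,

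$$S_{n_*}-S_{n_*+\lfloor x/v\rfloor}\Rightarrow B(x),\qquad v\sum_{n\le N}e^{S_n-S_{n_*}}\Rightarrow\int_{\mathbb R}e^{-B(x)}dx. \tag{S2}$$

*Step 1: a Brownian clock.* Replacing $r_n$ by its conditional mean given $M_0,\dots,M_n$ preserves (S1) in the filtration of $M$. Dubins' embedding [16] represents a centered law of finite variance as a Brownian motion at a stopping time whose mean is that variance. Apply it successively to the conditional laws of the increments of $M$.

This gives a Brownian motion $W$, with filtration $\mathcal G_t$, and stopping times $0=t_0\le t_1\le\cdots$ such that $M_n=W(t_n)$. The process $t_n-vn+r_n$ is a martingale, and $|W-M_n|\le\beta$ on $[t_n,t_{n+1}]$. We draw $S$ from its conditional law given $M$ and use only $|S_n-M_n|\le\beta$.

Define the clock $c(t)=v\,\#\{n:t_n<t\}$. From any stopping time, the mean wait for the next $t_n$ is at most $\beta^2$, since $W$ stays meanwhile in an interval of length $2\beta$. Optional stopping, with truncation and monotone convergence, then gives

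$$\big|\mathbb E[c(t')-c(\theta)\mid\mathcal G_\theta]-(t'-\theta)\big|\le\beta':=2\beta+\beta^2 \tag{S3}$$

for each fixed $t'$ and each stopping time $\theta\le t'$.

Let $D=c(t+\mu)-c(t)$. Then $D^2\le2v\sum[c(t+\mu)-c(t_n)]$, the sum running over $t\le t_n<t+\mu$. Apply (S3) at each $t_n$, use

$$v\sum(t+\mu-t_n)=\int_0^\mu[c(t+x)-c(t)]\,dx,$$

and apply (S3) again at $t$. This gives $\mathbb E[D^2\mid\mathcal G_t]\le\mu^2+4\beta'\mu+2\beta'^2$. Since $\mathbb E[D\mid\mathcal G_t]\ge\mu-\beta'$,

$$\mathbb E[(D-\mu)^2\mid\mathcal G_t]\le6\beta'\mu+2\beta'^2. \tag{S4}$$

*Step 2: the Brownian maximum.* Put $\Lambda=vN+(vN)^{3/4}$. Let $t_*$ maximize $W$ on $[0,\Lambda]$, and set $H(t)=W(t_*)-W(t)$. We call $[t_*-R,t_*+R]$ the window.

We use three classical facts [17]. The ratio $t_*/\Lambda$ has the arcsine law. Given $t_*$, the two sides of $H$ are independent Brownian meanders. A meander of length $y$ has density $\sqrt{\pi y/2}/B(y)$ with respect to the Bessel process.

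This density has a law independent of $y$, and it becomes independent of any fixed initial segment as $y\to\infty$. Since $B$ is transient, two consequences follow:

- $H(t_*+x)\Rightarrow B(x)$. In particular the maximum $H_R$ of $H$ on the window is bounded in probability.
- For each level $\Theta$, we have $H>\Theta$ outside the window with probability tending to one, as $\Lambda\to\infty$ and then $R\to\infty$.

By (S4) and Chebyshev's inequality, $vN-(vN)^{3/4}\le t_N<\Lambda$ with probability tending to one. By the arcsine law the window then lies in $[0,t_N]$, again with probability tending to one. As $c$ is monotone, (S4) also gives $\sup_{t\le\Lambda}|c(t)-t|/\Lambda\to0$ in probability.

*Step 3: the clock near the maximum.* Divide $[0,\Lambda]$ into $J$ cells of length $\mu\le1$, and set

$$w_j=\exp\{-[H(j\mu)+H((j+1)\mu)]/4\}.$$

Suppose $U_j\ge0$ is $\mathcal G_{(j+1)\mu}$-measurable and $\mathbb E[U_j\mid\mathcal G_{j\mu}]\le u$. Then, with an absolute constant $K$,

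$$\mathbb E\sum_{j=0}^{J-1}U_jw_j\le Ku/\mu. \tag{S5}$$

Indeed,

$$H(j\mu)\ge\max_{[0,j\mu]}W-W(j\mu),\qquad H((j+1)\mu)\ge\max_{[(j+1)\mu,\Lambda]}W-W((j+1)\mu).$$

The first lower bound is known at time $j\mu$ and has the law of $|W(j\mu)|$. The second is independent of $\mathcal G_{(j+1)\mu}$ and has the law of $|W(\Lambda-(j+1)\mu)|$. Also $\mathbb Ee^{-|W(t)|/4}\le\text{const}/\sqrt{t+\mu}$. Successive conditioning bounds term $j$ by a constant times $u/[\mu\sqrt{(j+1)(J-j)}]$. Summing over $j$ gives (S5), uniformly in $J$.

Let $D_j$ be the increment of $c$ on cell $j$, and $o_j$ the oscillation of $W$ there. First take $\mu\in[1/2,1]$ and $U_j=D_je^{o_j/2}$. By (S4) and the Cauchy–Schwarz inequality, $u$ is bounded. Since $e^{-H/2}\le w_je^{o_j/2}$ on the cell,

$$Y:=v\sum_{t_n<\Lambda}e^{-H(t_n)/2}\quad\text{has bounded mean.} \tag{S6}$$

If $\beta\to0$, take also $\mu\sim\sqrt\beta$ and $U_j=|D_j-\mu|$. Then $u/\mu\to0$ by (S4). Cells meeting the window have $w_j\ge e^{-H_{R+1}/2}$, so their total discrepancy $\sum|D_j-\mu|$ tends to zero in probability. By monotonicity of $c$,

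$$\sup_{|x|\le R}|c(t_*+x)-c(t_*)-x|\to0\quad\text{in probability.} \tag{S7}$$

*Step 4: conclusion.* The last $t_n\le t_*$ has $H(t_n)\le\beta$. On the events of Step 2 this implies

$$|S_{n_*}-S_n-H(t_n)|\le3\beta\qquad(n\le N). \tag{S8}$$

Choose $\Theta>3\beta$ large, and then $R$ as in Step 2. With high probability $t_{n_*}$ lies in the window. The indices outside the window contribute at most $e^{3\beta-\Theta/2}Y$ to $v\sum e^{S_n-S_{n_*}}$. The indices inside are consecutive, and there are at most $e^{H_R/2}Y/v$ of them.

For fixed $v$, these bounds and (S6) prove (8) for large $N$. Enlarging $L$ covers the remaining $N$. They also show that $vn_*-c(t_*)$ is bounded in probability, which gives the arcsine law. This proves (i).

If $\beta\to0$, then $v\le\beta'\to0$. Since $B$ vanishes only at $0$ and $H(t_{n_*})\le3\beta$, we have $t_{n_*}-t_*\to0$ in probability. By (S7), $t_{n_*+\lfloor x/v\rfloor}-t_*\to x$ locally uniformly. Equation (S8) gives the first limit in (S2). The bound on the indices outside the window then gives the second.

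Applying (S2) to $S_n/\sqrt{vm}$ proves (ii). Applying it with $\beta=O(s)$, and using that $B(4x)$ has the law of $2B(x)$, proves (iii) with $\mathcal T=\int_{\mathbb R}e^{-2B}$.

It remains to compute the Laplace transform. Put $z=\sqrt{2p}$ and

$$\Phi(y)=K_0(ze^{-y})-\frac{K_0(z)}{I_0(z)}I_0(ze^{-y}).$$

Then $\Phi''=2pe^{-2y}\Phi$, $\Phi(0)=0$, and $\Phi(y)/y\to1$ at infinity. The process $[\Phi(B(x))/B(x)]\exp(-p\int_0^xe^{-2B})$ is thus a bounded martingale. Each side of the peak contributes the factor $\Phi'(0)$, which equals $1/I_0(z)$ by the Wronskian identity.

*C. The gap edge.* The division into parabolic, hyperbolic and elliptic regimes follows Ref. [18]. It suffices to prove (11) along sequences for which $\lambda$ has a limit in $[-\infty,+\infty]$. Equation (3) is invariant under a change of sign of $(\psi,\delta,\xi)$, so we take $\delta=\Delta-\eta$.

Set $\alpha=\varepsilon$ if the limit of $\lambda$ is finite, and $\alpha=\varepsilon\sqrt{|\lambda|}$ otherwise. In all cases $\alpha\to0$, $s^2=o(\alpha)$ and $\Delta=o(\alpha)$. In the coordinates $\mathbf x=(\operatorname{Im}Z,\ 2b\operatorname{Re}Z/\alpha)$, step (2) is, up to sign,

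$$A=\begin{pmatrix}\cos\Delta&-\frac\alpha{2b}\sin\Delta\\ \frac{2b}\alpha\sin\Delta&\cos\Delta\end{pmatrix}\begin{pmatrix}1+b\sin\xi&\frac\alpha2(1+\cos\xi)\\ -\frac{2b^2}\alpha(1-\cos\xi)&1-b\sin\xi\end{pmatrix}.$$

With $\varsigma^2=b^2s^2+\varepsilon^3/\alpha^2$, expansion gives

$$\mathbb EA=I+\alpha\begin{pmatrix}0&1\\ \lambda\varepsilon^2/\alpha^2&0\end{pmatrix}+o(\alpha),$$

$$A-\mathbb EA=\Xi+o(\varsigma),\qquad \Xi=\begin{pmatrix}bsX&0\\ -b^2s^2(X^2-1)/\alpha&-bsX\end{pmatrix}.$$

The errors are uniform in $X$. In any basis, $\gamma=\int\mathbb E\ln|A\mathbf x|\,d\nu$, the integral running over unit vectors.

*Finite limit of $\lambda$.* The lower-left entry of $\Xi$ has variance $\varepsilon$, and its other entries are $o(\sqrt\varepsilon)$. By Taylor's formula, $(P-1)/\varepsilon$ applied to a smooth function of the direction converges uniformly to the generator of

$$dx_1=x_2\,dt,\qquad dx_2=\lambda x_1\,dt+x_1\,dW$$

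applied to that function. Likewise $\varepsilon^{-1}\mathbb E\ln|A\mathbf x|$ converges uniformly to the Itô drift of $\ln|\mathbf x|$.

Every weak limit of $\nu$ annihilates the generator and is therefore invariant for this diffusion [19]. This is the white-noise model, which has a unique invariant law of the direction and Lyapunov exponent $F(\lambda)$ [15]. Hence $\gamma/\varepsilon\to F(\lambda)>0$. Since $s^2=o(\varepsilon)$, Eq. (11) follows.

*The limit $\lambda\to+\infty$.* Now $\varsigma^2=o(\alpha)$. The matrix $\mathbb EA$ has eigenvalues $1\pm\alpha+o(\alpha)$, with eigenvectors tending to $(1,\pm1)$. Take them as an orthonormal basis, and let $y$ be the growing component of the unit vector $\mathbf x$. Then

$$\mathbb E\ln|A\mathbf x|=\alpha(2y^2-1)+o(\alpha).$$

For some constant $K\ge1$, the one-step change $d$ of $y$ satisfies

$$\mathbb Ed=[2\alpha(1-y^2)+o(\alpha)]\,y+O(\varsigma^2),\qquad |d|\le K(\alpha|y|+\varsigma),\qquad \operatorname{Var}d\le K\varsigma^2 .$$

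Stationarity of $y^2$ gives $\nu(y^2(1-y^2))\to0$. We must exclude mass near $y=0$.

At $y=0$ the leading noise is proportional to $(1,1)\,\Xi\,(1,-1)^{T}$. Its variance is $4b^2s^2+\varepsilon^3/\alpha^2$, because $\mathbb EX^3=0$. After enlarging $K$, we thus have $\operatorname{Var}d\ge\varsigma^2/K$ for $|y|\le y_0$, with some fixed $y_0\le1/2$.

Take $a^2=K\varsigma^2/\alpha\to0$ and $f=\frac12\ln(a^2+y^2)$. Since $|d|=O\big(\sqrt{\alpha(a^2+y^2)}\big)$, Taylor's formula gives, uniformly in $y$,

$$Pf-f=\frac{2\alpha y^2(1-y^2)}{a^2+y^2}+\frac{\operatorname{Var}d}2\,\frac{a^2-y^2}{(a^2+y^2)^2}+o(\alpha).$$

Put $\vartheta=y^2/(a^2+y^2)$. For $|y|\le y_0$ the first two terms sum to at least

$$\alpha\left[\vartheta+\frac{(1-\vartheta)^2}{2K^2}\right]\ge\frac{\alpha}{8K^2}.$$

Elsewhere they sum to at least $-o(\alpha)$. As $\nu(Pf-f)=0$, we obtain $\nu(|y|\le y_0)\to0$. So $\nu$ concentrates at $y^2=1$ and $\gamma/\alpha\to1$, which is (11).

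*The limit $\lambda\to-\infty$.* Again $\varsigma^2=o(\alpha)$. A change of basis tending to the identity makes $\mathbb EA$ a multiple of a rotation, by an angle of size $\alpha[1+o(1)]$. Identify $\mathbf x$ with a complex number $x$ of modulus one, and write

$$(\mathbb EA)^{-1}Ax=(1+\zeta_1)x+\zeta_2\bar x .$$

Both coefficients $\zeta_1,\zeta_2$ are centered and $O(\varsigma)$, and $\zeta_2=\Xi_{11}+i\Xi_{21}/2+o(\varsigma)$. With $\zeta=\zeta_2/(1+\zeta_1)$, the condition $\det A=1$ gives

$$\ln|Ax|=\operatorname{Re}\ln(1+\zeta\bar x^2)-\tfrac12\ln(1-|\zeta|^2).$$

The mean of this expression is $\frac12\mathbb E|\zeta_2|^2$, plus terms in $\bar x^2$ and $\bar x^4$ with coefficients $O(\varsigma^2)$, plus $O(\varsigma^3)$. On these two harmonics $P$ acts as the rotation, up to $O(\varsigma^2)$. Stationarity therefore makes their averages $O(\varsigma^2/\alpha)=o(1)$. Thus

$$\gamma=\frac{b^2s^2}2+\frac{\varepsilon^3}{8\alpha^2}+o(\varsigma^2).$$

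Since $\varepsilon^3/\alpha^2=\varepsilon/|\lambda|$, this is (11).
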